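\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}

\title[Finite-size scaling for the Bak--Sneppen model]{Finite-Size Scaling of the Stationary Bak--Sneppen Model in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants and for every $d\ge1$, the distance between the stationary Bak--Sneppen model on $(\Z/N\Z)^d$ and its product limit. Let $m_N$ be $N^d$ times the probability that a critical avalanche on $\Z^d$ visits at least $N^d$ sites. On every set $S$ of sites, the total variation distance has order $\min\{1,|S|/m_N\}$, and it tends to one when $|S|/m_N\to\infty$. We also prove $cN^{d/2}\le m_N\le CN^{d-c}$. In particular, the product law is valid on any $o(N^{d/2})$ sites.

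The proof shows that near-critical avalanches have a single characteristic size, and that the torus changes their mean range appreciably only when this size reaches its volume. It needs no small parameter and no knowledge of critical exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the Bak--Sneppen model \cite{BS}, each step resamples the lowest fitness of a finite graph together with the neighbouring fitnesses. No parameter is tuned, yet on a large graph the stationary fitnesses look independent and uniform above a critical value. The physics literature explains this by a hierarchy of avalanches \cite{Maslov,PMB}, and Meester and Znamenski \cite{MZ03,MZ04} turned the explanation into a conditional theorem.

H\'enard \cite{H} recently proved the product limit on tori of every dimension, for any fixed number of sites. His theorem gives no rate, and it does not say how many sites can be observed before the product law fails. We answer both questions up to constant factors.

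Let $\Lambda_N=(\Z/N\Z)^d$ with $N\ge3$, and put $V=N^d$ and $\cN=\{0,\pm e_1,\dots,\pm e_d\}$. If the lowest fitness is at $x$, the sites of $x+\cN$ receive independent $\operatorname{Exp}(1)$ fitnesses. Write $\pi_N$ for the stationary law, $\pi_{N,S}$ for its marginal on $S\subset\Lambda_N$, and $\nu_y$ for the law of $y+\operatorname{Exp}(1)$.

A $t$-avalanche starts with all fitnesses above $t$ and a forced update at the origin, and runs until all fitnesses exceed $t$ again. On $\Z^d$, let $\xi(t)$ be the set of sites it refreshes, and put
\[
r(t)=|\xi(t)|,\qquad R(t)=\E r(t),\qquad t_c=\sup\{t:R(t)<\infty\}.
\]
A subscript $N$ denotes the same objects on $\Lambda_N$. By \cite[Theorem~1.1]{H}, $0<t_c<\infty$ and $\pi_{N,S}$ converges weakly to $\nu_{t_c}^{\otimes S}$ for fixed $S$. Define
\[
\Delta_N(S):=\bigl\|\pi_{N,S}-\nu_{t_c}^{\otimes S}\bigr\|_{\rm TV},
\qquad
m_N:=V\,\PP\bigl(r(t_c)\ge V\bigr).
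\]
Constants $c,C>0$ depend only on $d$ and on auxiliary parameters fixed in the proofs. We write $f\asymp g$ for $cg\le f\le Cg$.

\begin{theorem}[Exact order of the stationary error]\label{thm:main}
Let $d\ge1$. For every $N\ge3$ and every $S\subset\Lambda_N$,
\begin{equation}\label{eq:main}
c\min\Bigl\{1,\frac{|S|}{m_N}\Bigr\}\le\Delta_N(S)\le1-\exp\Bigl\{-C\frac{|S|}{m_N}\Bigr\}.
\end{equation}
Moreover, $\Delta_N(S_N)\to1$ whenever $|S_N|/m_N\to\infty$, and
\begin{equation}\label{eq:mN}
cN^{d/2}\le m_N\le CN^{d-c}.
\end{equation}
\end{theorem}

Thus $\Delta_N(S)\le C|S|N^{-d/2}$ in every dimension, and the product law is accurate if and only if $|S|=o(m_N)$, whatever the shape of $S$. The proof also shows that the mean number of sites with fitness below $t_c$ has order $1/\PP(r(t_c)\ge V)$.

\begin{remark}
We do not compute the growth exponent of $m_N$, nor prove that it exists. The value $d/2$ corresponds to the tail $n^{-1/2}$ of the random-neighbour model \cite{dB}. For the one-sided model on $\Z$, a lower bound of order $n^{-1/2}$ on the critical tail was obtained in \cite{H1} from a closed equation for the range.
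\end{remark}

Two results on avalanches lie behind Theorem~\ref{thm:main}. For $t<t_c$, put
\[
M_p(t):=\E r(t)^p,\qquad s(t):=M_2(t)/R(t).
\]
The first result says that $s$ is the only relevant size.

\begin{theorem}[Characteristic size]\label{thm:size}
There is $a\in(0,1)$ such that, for $u\le t<t_c$ and all integers $p\ge1$,
\begin{equation}\label{eq:size}
M_{p+1}\le C_pRs^p,\qquad
\frac{s(u)}{s(t)}\le C\Bigl(\frac{R(u)}{R(t)}\Bigr)^{1+a},\qquad s\le CR^2 .
\end{equation}
Moreover, $R(t)\asymp s(t)\,\PP(r(t_c)\ge s(t))$.
\end{theorem}

The second compares the torus with the lattice, uniformly up to $t_c$. It remains informative when avalanches wind around the torus many times.

\begin{theorem}[Finite-volume comparison]\label{thm:torus}
For all $N\ge3$ and $t<t_c$, there is a coupling with $r_N(t)\le r(t)$, and
\[
0\le1-\frac{R_N(t)}{R(t)}\le C\,\frac{s(t)}V .
\]
\end{theorem}

\subsection{Proof strategy}

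There are three mechanisms.

\medskip\noindent
\textbf{1. One size: tightness improves to moments.}
The descendants of a single site form, with a known probability, a complete avalanche. Hence a set grows in mean at most as fast as $R$, with no loss over any number of scales. Typical sizes grow strictly faster than $R$, so exceptionally large avalanches are overtaken. A martingale turns this observation into Theorem~\ref{thm:size}.

\medskip\noindent
\textbf{2. Regularity: a gap at all high frequencies.}
The lattice and the torus differ when a graft lands on a periodic image of the current range. To bound this effect we need pointwise control of the two-point function. We obtain it from a differential inequality for its Fourier transform, in which overlaps of avalanches enter with a favourable sign.

\medskip\noindent
\textbf{3. Stationarity: an exact equation for the thresholds.}
The law $\pi_N$ is a mixture of product laws indexed by locking thresholds. Their distribution function solves a differential equation involving avalanche ranges. It passes from near zero to near one in a window of width $1/m_N$ around $t_c$.

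\subsection{Methodological perspective}

The graphical construction and the locking thresholds are due to Meester and Znamenski. The use of translation boundaries and of Burgers characteristics follows \cite{H}. Three further ideas come from percolation. Lemma~\ref{lem:var} is an analogue of the second-moment bound implied by the Aizenman--Barsky inequality \cite{AB}. Combining a Simon-type inequality with anti-concentration for an effective random walk is in the spirit of \cite{DMPS}. Finally, coupling the torus with the lattice and summing over periodic images is how \cite{HH,HMS} compare the two in high dimensions. Those two papers take their pointwise input from the lace expansion, whereas here it follows from the avalanche hierarchy.

\subsection*{Disclosure on the use of AI}
This paper, including its proofs, was written by an AI system and has not been refereed.

\subsection{Organization of the paper}
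Section~\ref{sec:basic} collects the tools. Section~\ref{sec:size} proves Theorem~\ref{thm:size} and \eqref{eq:mN}. Section~\ref{sec:space} bounds the sum over periodic images, and Section~\ref{sec:torus} deduces Theorem~\ref{thm:torus}. Section~\ref{sec:stat} completes the proof of Theorem~\ref{thm:main}.

\section{Avalanche hierarchy and basic identities}\label{sec:basic}

We use the following results of \cite{H}.

\smallskip\noindent
(H1) \cite[Proposition~2.1]{H}. Give each site $x$ independent Poisson marks $(v,B)$ of intensity $dv\,\PP(\xi(v)\in dB)$. Define $\Xi_{u,t}A$ by starting from $A$, reading the marks with levels in $(u,t]$ in increasing order, and grafting $x+B$ whenever $x$ is in the current set. Then $\xi(t)=\Xi_{0,t}\cN$. In the dynamics, a graft is an independent avalanche performed after the updates already made. This description holds on $\Lambda_N$ at all levels and on $\Z^d$ below $t_c$. On $\Z^d$ it holds at all levels if stopped at a prescribed size.

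\smallskip\noindent
(H2) \cite[Theorems~1.2 and~1.6, Lemmas~2.2 and~5.2]{H}. For $t<t_c$, the avalanche has finite mean duration, $r(t)$ has an exponential moment, and $R(t)\le10/(t_c-t)$. Also $r_N(t)\to r(t)$ in law and $R_N(t)\to R(t)$. On the torus, the mean duration satisfies $D_N'=R_ND_N$ and $D_N(0)=1$.

\smallskip\noindent
(H3) \cite[Lemma~3.2]{H}. If $A,B\subset\Z^d$ are finite, $0\in B$ and $|B|\ge|A|\ge3$, then $\sum_{x\in A}|(x+B)\setminus A|\ge|A||B|/5$.

\smallskip
Inside expectations, $A$ and $B$ will denote independent copies of the range at the current level. By (H1),
\begin{equation}\label{eq:forward}
\frac{d}{dt}\E f(\xi(t))=\E\sum_{x\in A}\bigl[f(A\cup(x+B))-f(A)\bigr].
\end{equation}
Ranges are connected, so below $t_c$ the exponential moment justifies this for all $f$ of polynomial growth in the size or the diameter.

The stopped construction shows that the law of $r(t)\wedge n$ is continuous in $t$, and that $\chi_t(n):=\E[r(t)\wedge n]$ satisfies, at all levels,
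\begin{equation}\label{eq:chi}
\partial_t\chi_t(n)\le\E[r;r<n]\,\chi_t(n)\le\chi_t(n)^2 .
\end{equation}
Hence $R$ is finite on $[t,t+1/R(t))$, and with (H2) we get
\begin{equation}\label{eq:gamma}
1\le(t_c-t)R(t)\le10,\qquad t<t_c .
\end{equation}

On $\Z^d$ we often use the \emph{clock} $\theta=\int_0^tR$, which ranges over $[0,\infty)$. A dot denotes $d/d\theta=R^{-1}d/dt$. The arguments $\theta,\vartheta$ are always clock values, and $t,u,v$ are levels. Put
\[
\tau(y)=\PP(y\in A),\quad P=\frac\tau R,\quad
T(w)=\E|A\cap(A+w)|,\quad
\omega=\frac1R\sum_wP(w)T(w).
\]
These kernels have the lattice symmetries, $T\le T(0)=R$, and $\sum T=M_2$. We call $\omega$ the overlap. From \eqref{eq:forward},
\begin{gather}
\dot R=(1-\omega)R,\qquad 0\le\omega\le\tfrac9{10},\qquad 0\le\dot M_2\le3M_2,\label{eq:basic}\\
\dot\tau(y)=\E\Bigl[\one_{\{y\notin A\}}\sum_{x\in A}P(y-x)\Bigr],\qquad
\dot P\le P*P-(1-\omega)P,\label{eq:tau}\\
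\dot T\le T+2P*T.\label{eq:T}
\end{gather}
The bound on $\omega$ follows from (H3) and exchangeability of $A$ and $B$. For \eqref{eq:T}, a new pair of sites has either both points in the graft, or one in the graft and one in $A$. In particular, $R$, $M_2$ and $s$ change by bounded factors in bounded clock time.

\begin{lemma}[Descendants of a site]\label{lem:site}
For $u\le t<t_c$ and finite $A$,
\[
\tau_t\le\tau_u+10\,P_u*\tau_t,\qquad
\E|\Xi_{u,t}A|\le11\,|A|\,\frac{R(t)}{R(u)} .
\]
\end{lemma}

\begin{proof}
If $x$ has no mark in $(u,t]$, then $\Xi_{u,t}\{x\}=\{x\}$. Otherwise, at the level $v$ of its first mark, the set becomes a copy of $x+\xi(v)$, which evolves into a copy of $x+\xi(t)$. Since $\Xi_{u,t}$ commutes with unions,
\[
\PP(y\in\Xi_{u,t}A)\le\one_A(y)+(t-u)\sum_{x\in A}\tau_t(y-x).
\]
Both claims follow from $t-u\le10/R(u)$.
\end{proof}

We need a version of (H3) valid for all sizes and on the torus.

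\begin{lemma}[Creation of new sites]\label{lem:create}
In $\Z^d$ or $\Lambda_N$, let $A$ be finite and let $B$ be a finite union of translates of $\cN$. Then
\[
\sum_{x\in A}|(x+B)\setminus A|\ge c\,|B|\min\{|A|,|A^c|,|B|\}.
\]
\end{lemma}

\begin{proof}
The left side is $\sum_{z\in B}b(z)$, where $b(z)=|\{x\in A:x+z\notin A\}|$. The function $b$ is even and subadditive. On the torus it is unchanged when $A$ is replaced by $A^c$, so we may assume $1\le k:=|A|\le|A^c|$. Since $\sum_z(k-b(z))=k^2$, some $z_*$ has $b(z_*)\ge k/2$, and $|\{b\le3k/4\}|\le4k$. Put $h=\min\{k,|B|\}/64$.

Suppose $b(e_i)\ge h$ for some $i$. At least $|B|/(2d+1)$ sites $x$ satisfy $x+\cN\subset B$, and each has $b(x)+b(x+e_i)\ge h$. This gives the claim.

Otherwise $b$ changes by less than $h$ along each edge. For each integer $0\le j\le k/(8h)$, a path from $0$ to $z_*$ contains a point $z_j$ with $4jh\le b(z_j)<(4j+1)h$. Let $H=\{b\le h\}$. The sets $z_j+H$ are disjoint and lie in $\{b\le3k/4\}$. Thus $|H|\le32h\le|B|/2$, and $\sum_Bb\ge h|B|/2$.
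\end{proof}

The next lemma will be used for sizes and for lengths.

\begin{lemma}[From tightness to moments]\label{lem:boot}
Let $X_\theta\ge0$ be random variables with locally bounded moments $y_p(\theta)=\E X_\theta^p$. Assume that, for every integer $p\ge2$,
\begin{equation}\label{eq:boot}
y_p(\theta)\le C_pe^{2\theta}\Bigl(1+\int_0^\theta e^{-2\vartheta}\sum_{i=1}^{p-1}y_iy_{p-i}\,d\vartheta\Bigr).
\end{equation}
Assume that there are $\beta>0$ and, for each $\eta\in(0,1)$, a function $L_\eta>0$ with
\[
\PP(X_\theta>L_\eta(\theta))\le\eta,\qquad
L_\eta(\vartheta)\le Ce^{-\beta(\theta-\vartheta)}L_\eta(\theta)\quad(\vartheta\le\theta).
\]
Then for every integer $p>\max\{1,3/\beta\}$ there are $\eta$ and $C$ such that $y_p\le CL_\eta^p$.
\end{lemma}

\begin{proof}
For $1\le i<p$, H\"older's inequality gives $y_i\le L_\eta^i+\eta^{1/p}y_p^{i/p}$. Hence $y_iy_{p-i}\le4L_\eta^p+3\eta^{1/p}y_p$. Choose $\eta$ with $3pC_p\eta^{1/p}\le1$. By Gronwall's inequality,
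\[
y_p(\theta)\le Ce^{3\theta}+C\int_0^\theta e^{3(\theta-\vartheta)}L_\eta(\vartheta)^p\,d\vartheta\le CL_\eta(\theta)^p.\qedhere
\]
\end{proof}

\section{The characteristic size}\label{sec:size}

Put $\chi=\chi_{t_c}$. By \eqref{eq:gamma}, $\chi$ is unbounded. It is therefore a concave increasing bijection of $[0,\infty)$.

\begin{lemma}[Decay of the critical tail]\label{lem:decay}
There is $a\in(0,1)$ such that $\chi(n)\le C(n/m)^{1-a}\chi(m)$ for $1\le m\le n$.
\end{lemma}

\begin{proof}
Let $\psi(t,\lambda)=\E[1-e^{-\lambda r(t)}]$, so that $\psi(t_c,\lambda)\asymp\lambda\chi(1/\lambda)$. It suffices to show that $\psi(t_c,4\lambda)\ge(1+c)\psi(t_c,\lambda)$ for all small $\lambda$.

Put $q=\psi(t_c,\lambda)$ and $u=t_c-\lambda/q$, which is positive for small $\lambda$. By \eqref{eq:forward}, $\partial_t\psi\le\psi\,\partial_\lambda\psi$ below $t_c$. For $t\in(u,t_c)$ and $q_t=\psi(t,\lambda)$, the function
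\[
h(v)=\psi\bigl(v,\lambda+(t-v)q_t\bigr)-q_t
\]
satisfies $h'\le h\,\partial_\lambda\psi$ and $h(t)=0$. Thus $h(u)\ge0$. Letting $t\uparrow t_c$ gives $\psi(u,2\lambda)\ge q$.

Let $X=\lambda r(u)$. By \eqref{eq:gamma}, $\E X\le10q$, so $\PP(X>20)\le q/2$ and $\E[1-e^{-2X};X\le20]\ge q/2$. Consequently,
\[
\psi(t_c,4\lambda)\ge\psi(u,2\lambda)+\E\bigl[e^{-2X}(1-e^{-2X})\bigr]\ge\bigl(1+\tfrac12e^{-40}\bigr)q.\qedhere
\]
\end{proof}

\begin{lemma}[Tightness]\label{lem:tight}
If $u<t_c$ and $\E[r(u);r(u)\ge n]\ge\eta R(u)$, then $\chi(n)\le e^{10/\eta}R(u)$.
\end{lemma}

\begin{proof}
Write $R_-=\E[r;r<n]$ and $R_+=\E[r;r\ge n]$. A graft can increase $r\one_{\{r<n\}}$ only if $|A|,|B|<n$, so $R_-'\le R_-^2$. Considering the cases $|A|<n\le|B|$ and $n\le|A|\le|B|$, and using (H3) in the second, we get $R_+'\ge R_-R_++R_+^2/10$. Therefore $(R_-/R_+)'\le-R_-/10$, and $\int_u^{t_c}R_-\le10/\eta$. Now integrate the first inequality in \eqref{eq:chi}.
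\end{proof}

\begin{lemma}[Variance bound]\label{lem:var}
For $t<t_c$, we have $M_2(t)\le R(t)^2+tR(t)^3$.
\end{lemma}

\begin{proof}
We work on the torus. Let $\mu_v$ be the law of $\xi_N(v)$ and $\mathcal L_v$ the generator in \eqref{eq:forward}. The equation $\mu_v'=\mu_v\mathcal L_v$ is a finite polynomial system, so $\mu_v$ is smooth. Fix $t$ and put $\Phi_v(A)=\E|\Xi_{v,t}A|$. Let $\mathcal C_v$ be the class of set functions with
\[
0\le f(A\cup B)-f(A)\le\Phi_v(B)\qquad\text{for all }A,B.
\]
Let $\kappa(v)$ be the supremum of $\bigl(\Var_{\mu_u}f-R_N(t)\,u\,\mu_u'f\bigr)_+$ over $u\le v$ and $f\in\mathcal C_u$. It is finite.

Take $f\in\mathcal C_v$, and put $f_u(A)=\E f(\Xi_{u,v}A)$ for $u\le v$. Since $\Xi$ commutes with unions, $f_u\in\mathcal C_u$. For fixed $A$ and $x$, the function $h(B)=f_u(A\cup(x+B))-f_u(A)$ also belongs to $\mathcal C_u$, and $0\le\mu_uh\le\mu_u\Phi_u=R_N(t)$. We have
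\[
\Var_{\mu_v}f=\int_0^v\E\sum_{x\in A}\mu_u(h^2)\,du,\qquad
v\,\mu_v'f=\int_0^v\E\sum_{x\in A}(\mu_uh+u\,\mu_u'h)\,du .
\]
The first identity gives the variance of the martingale $f_u(\xi_N(u))$. For the second, differentiate $u\,\mu_u\mathcal L_uf_u$. The terms coming from $\mu_u'=\mu_u\mathcal L_u$ and $\partial_uf_u=-\mathcal L_uf_u$ cancel.

By the definition of $\kappa$,
\[
\mu_u(h^2)=(\mu_uh)^2+\Var_{\mu_u}h\le R_N(t)(\mu_uh+u\,\mu_u'h)+\kappa(u).
\]
Hence $\kappa(v)\le V\int_0^v\kappa$, and $\kappa=0$. Taking $v=t$ and $f(A)=|A|$ gives $\Var r_N(t)\le tR_NR_N'\le tR_N^3$. Let $N\to\infty$, using (H2) and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size} and of \eqref{eq:mN}]
We apply Lemma~\ref{lem:boot} to $X=r/R$ under the size-biased law. Its moments are $y_p=\E(r/R)^{p+1}$.

Fix $t<t_c$, put $\Phi_v(A)=\E|\Xi_{v,t}A|$, and consider the martingale $Z_v=\Phi_v(\xi(v))/R(t)$. It starts at $1$ and ends at $r(t)/R(t)$. By Lemma~\ref{lem:site}, $Z_v\le11r(v)/R(v)$. Since $\Phi_v$ is increasing, subadditive and translation invariant, a graft $B$ makes $Z$ jump by some $J_x\in[0,Z']$, where $Z'=\Phi_v(B)/R(t)$ is an independent copy of $Z_v$. Therefore
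\begin{align*}
\frac d{dv}\E Z^{p+1}
&=\E\sum_{x\in A}\bigl[(Z+J_x)^{p+1}-Z^{p+1}-(p+1)Z^pJ_x\bigr]\\
&\le\sum_{j=2}^{p+1}\binom{p+1}j\E[rZ^{p+1-j}]\,\E Z^j
\le R\Bigl(\E Z^{p+1}+C_p\sum_{i=1}^{p-1}y_iy_{p-i}\Bigr).
\end{align*}
Integration gives \eqref{eq:boot}.

Put $n_\eta=\chi^{-1}(2e^{10/\eta}R)$ and $L_\eta=n_\eta/R$. Lemma~\ref{lem:tight} gives the required tightness. Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:neta}
n_\eta(u)/n_\eta(t)\le C\bigl(R(u)/R(t)\bigr)^{1+a},\qquad u\le t,
\end{equation}
so by \eqref{eq:basic} the growth condition holds with $\beta=a/10$. For each large $p$ we obtain an $\eta$ with $M_{p+1}\le CRn_\eta^p$. In particular $s\le Cn_\eta$.

Conversely, $r\wedge s\ge r-r^2/(4s)$ gives $\chi(s)\ge3R/4$. Since $R$ grows exponentially in the clock, $n_\eta(\theta)\le s(\theta+C)\le Cs(\theta)$. Hence $s\asymp n_\eta$. This proves the first bound in \eqref{eq:size} for large $p$, and so for all $p$. The second follows from \eqref{eq:neta}, and the third from Lemma~\ref{lem:var}. By concavity of $\chi$ we also get
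\begin{equation}\label{eq:chis}
\chi(s)\asymp R .
\end{equation}

Under the size-biased law, $r$ has mean $s$ and second moment at most $Cs^2$. The Paley--Zygmund and Markov inequalities give
\begin{equation}\label{eq:PZ}
\PP(s/2\le r\le Cs)\ge cR/s .
\end{equation}
The function $s$ is continuous and unbounded, and $s(0)=2d+1\le V$. For $n\ge2d+1$, apply \eqref{eq:chis} and \eqref{eq:PZ} at a level where $s=2n$. This gives $n\PP(r(t_c)\ge n)\ge c\chi(n)$, and the reverse bound is trivial. The last claim of the theorem follows, and
\begin{equation}\label{eq:mchi}
m_N\asymp\chi(V).
\end{equation}
Finally $\chi(V)\le CV^{1-a}$ by Lemma~\ref{lem:decay}, while $\chi(V)\ge cR\ge c\sqrt V$ at a level where $s=V$.
\end{proof}

\section{Infinite-volume regularity}\label{sec:space}

Let $|y|$ denote the supremum norm of a site, and define the length $\ell$ by $\ell^2=\sum_yy_1^2P(y)$. This section proves the following estimate.

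\begin{proposition}[Periodic images]\label{prop:images}
For every sufficiently large $\alpha$, all $N$ and all $t<t_c$,
\[
\sum_{z\in\Z^d\setminus\{0\}}P*T(Nz)\le C_\alpha\frac{M_2}V\min\bigl\{1,(\ell/N)^{\alpha-d}\bigr\}.
\]
\end{proposition}

For $k\in[-\pi,\pi]^d\setminus\{0\}$, put $g(y)=1-\cos(k\cdot y)$ and $\delta_k=\sum_y P(y)g(y)=1-\hat P(k)$. Note that $0<\delta_k\le2$.

\begin{lemma}[Growth of the Fourier gap]\label{lem:gap}
There are $\delta_*,\gamma_*\in(0,1)$ such that, for every $k\ne0$:
\begin{enumerate}
\item[(i)] if $\delta_k(\theta)\ge\eta>0$, then $\delta_k\ge\delta_*$ on $[\theta+1/\eta,\infty)$, and $\delta_k$ never falls below $\delta_*$ once it has reached it;
\item[(ii)] if $\delta_k\ge\delta_*$ and $\theta\ge1$, then $\dot\delta_k\ge\delta_k(\omega+\gamma_*-\delta_k)$.
\end{enumerate}
We may take $\delta_*\le4/(2d+1)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_k$, so that $R\delta=\E\sum_{y\in A}g(y)$. Define $\gamma\in[0,1]$ by
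\[
\gamma R\delta=\E\sum_{y\in A,\ x\notin A}g(y)P(y-x).
\]
Summing the identity in \eqref{eq:tau} against $g$ shows that $R\delta$ has clock derivative $R(1-\hat P(k)^2)-R\delta+\gamma R\delta$. Hence
\begin{equation}\label{eq:delta}
\dot\delta=\delta(\omega+\gamma-\delta).
\end{equation}
By \eqref{eq:size}, for $K\ge1$,
\begin{equation}\label{eq:big}
\E\Bigl[\sum_{y\in A}g(y);\ r>Ks\Bigr]\le2\E[r;r>Ks]\le CK^{-4}R .
\end{equation}

(i) By Lemma~\ref{lem:create} and \eqref{eq:PZ}, every finite set $F$ satisfies
\[
\sum_{y\in F,\ x\notin F}P(y-x)\ge c\min\{|F|,s\}.
\]
Integrate this over the level sets of $f=g\one_A$, which are subsets of $A$, and take expectations. Using \eqref{eq:big} with $K=C\delta^{-1/4}$, we obtain
\[
\E\sum_{x,y}P(y-x)(f(y)-f(x))_+\ge c\,\E\Bigl[\min\{1,s/r\}\sum_{y\in A}g(y)\Bigr]\ge c\,\delta^{1/4}R\delta .
\]
The terms with $x\notin A$ contribute $\gamma R\delta$. Since $\sqrt g$ is even and subadditive,
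\[
|g(x+w)-g(x)|\le\sqrt{g(w)}\bigl(\sqrt{g(x)}+\sqrt{g(x+w)}\bigr).
\]
By two applications of Cauchy--Schwarz, the terms with $x,y\in A$ contribute at most
\[
\sum_wP(w)\sqrt{g(w)\,T(w)\,R\delta}\le R\delta\sqrt\omega .
\]
Thus $\gamma+\sqrt\omega\ge c\delta^{1/4}$, and so $\gamma+\omega\ge c\delta^{1/2}$. By \eqref{eq:delta}, $\dot\delta\ge\delta^2$ whenever $\delta\le\delta_*$, for a small enough $\delta_*$. This proves (i).

(ii) We claim that, for each $K\ge1$ and all $\theta\ge1$,
\begin{equation}\label{eq:lower}
\E(r-Ks)_+\ge c_KR .
\end{equation}
Let $s$ and $R$ denote the values at $\theta$. By \eqref{eq:PZ}, there are constants $c_1,C_1$ such that $\PP(c_1s\le r\le C_1s)\ge cR/s$ throughout $[\theta-1,\theta]$. Suppose that $c_1s\le|A|\le2Ks$ and $c_1s\le|B|\le C_1s$. The numbers $|(x+B)\setminus A|$, $x\in A$, are at most $C_1s$, and their sum is at least $cs^2$ by Lemma~\ref{lem:create}. So at least $c's$ of them are at least $c's/K$.

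While its size lies in $[c_1s,2Ks]$, the range therefore makes jumps of at least $c's/K$ at clock rate at least $c$. With probability at least $c_K$, it makes enough of them in unit time to reach $2Ks$. Hence $\PP(r\ge2Ks)\ge c_KR/s$, which proves \eqref{eq:lower}.

Now fix $K$ so that \eqref{eq:big} is at most $R\delta_*/2$. For a fixed set $A$ with $|A|\le Ks$ and any $y$,
\[
\sum_{x\notin A}P(y-x)\ge\E(r-Ks)_+/R\ge c_K.
\]
Thus $\gamma\ge c_K/2=:\gamma_*$ when $\delta\ge\delta_*$, and \eqref{eq:delta} gives (ii).
\end{proof}

\begin{lemma}[Characteristic length]\label{lem:length}
After decreasing $a$ if necessary, for every $p$ and $\vartheta\le\theta$,
\[
\sum_y|y|^pP(y)\le C_p\ell^p,\qquad
ce^{a(\theta-\vartheta)}\le\frac{\ell(\theta)}{\ell(\vartheta)}\le e^{\theta-\vartheta}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the absolute value of the first coordinate under $P$. Since $\dot P\le P*P$, its moments satisfy \eqref{eq:boot}. Since $P$ is centred, we also get $\dot\ell\le\ell$.

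Let $\kappa(\theta)$ be the least $\kappa\in(0,\pi]$ with $\delta_{\kappa e_1}(\theta)\ge\delta_*$. It exists and is nonincreasing, by Lemma~\ref{lem:gap}(i) and $\delta_{\pi e_1}(0)=4/(2d+1)$. As $\delta_{k/2}\ge\delta_k/4$, the same lemma gives $\kappa(\theta+4/\delta_*)\le\kappa(\theta)/2$. Thus
\[
L_\eta(\theta):=4/\kappa(\theta+2/\eta)
\]
grows exponentially, at a rate that does not depend on $\eta$.

The truncation inequality for characteristic functions reads
\[
\PP(X>L)\le2\sup_{0<x\le2/L}\delta_{xe_1}.
\]
If the left side exceeded $\eta$ for $L=L_\eta(\theta)$, some $x\le\kappa(\theta+2/\eta)/2$ would have $\delta_{xe_1}(\theta)\ge\eta/2$. It would then have $\delta_{xe_1}(\theta+2/\eta)\ge\delta_*$, contradicting the definition of $\kappa$. So Lemma~\ref{lem:boot} applies. For each large $p$ it gives an $\eta$ with $\E X^p\le CL_\eta^p$, and in particular $\ell\le CL_\eta$.

Conversely, $\delta_*\le\kappa^2\ell^2/2$ gives $L_\eta(\theta)\le C\ell(\theta+2/\eta)\le C\ell(\theta)$. Hence $\ell\asymp L_\eta$, and the lemma follows.
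\end{proof}

\begin{lemma}[Anti-concentration]\label{lem:anti}
There is an even integer $n$ such that
\[
\sup_yP^{*n}(y)\le C\ell^{-d},\qquad\omega\le C(s/\ell^d)^{1/n}.
\]
\end{lemma}

\begin{proof}
Integrals over $k$ are taken against the uniform probability on $[-\pi,\pi]^d$, and $\|k\|$ is the Euclidean norm.

For each $k\ne0$ there is a time $\theta_k\ge1$ such that $\ell(\theta_k)\le C/\|k\|$ and $\delta_k\ge\delta_*$ on $[\theta_k,\infty)$. Indeed, Lemma~\ref{lem:length} gives
\[
\delta_k\ge\tfrac12\|k\|^2\ell^2-C\|k\|^4\ell^4.
\]
For small $k$, this is bounded below at a time when $\|k\|\ell$ equals a small constant. For the other $k$, $\delta_k(0)$ is bounded below. In both cases Lemma~\ref{lem:gap}(i) provides $\theta_k$.

Let $\zeta$ solve $\dot\zeta=\zeta(\omega+\gamma_*-\zeta)$ with $\zeta(0)=\gamma_*$. Then $\gamma_*\le\zeta\le2$. By Lemma~\ref{lem:gap}(ii), after time $\theta_k$ the function $w=1/\delta_k-1/\zeta$ satisfies $\dot w\le-(\omega+\gamma_*)w$. Also $w(\theta_k)\le1/\delta_*$ and $\zeta-\delta_k\le4w_+$. So $\delta_k\ge\zeta-\gamma_*/2$ from time $\theta_k+C$ on. By Lemma~\ref{lem:length}, this means that at every time
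\begin{equation}\label{eq:high}
\hat P(k)\le1-\zeta+\gamma_*/2\qquad\text{for all }\|k\|\ge C/\ell .
\end{equation}

Put $q_j=P^{*j}(0)=\int\hat P^j$, and take $n$ even, so that $q_n=\sup P^{*n}$. By \eqref{eq:high}, $q_{n+1}\le(1-\zeta+\gamma_*/2)q_n+C\ell^{-d}$. By \eqref{eq:tau},
\[
\dot q_n\le n\bigl(q_{n+1}-(1-\omega)q_n\bigr)\le n\Bigl(\frac{\dot\zeta}\zeta-\frac{\gamma_*}2\Bigr)q_n+Cn\ell^{-d}.
\]
Thus $z=q_n/\zeta^n$ satisfies $\dot z\le-n\gamma_*z/2+C_n\ell^{-d}$. Choose $n>2d/\gamma_*$. Since $\ell(\vartheta)^{-d}\le e^{d(\theta-\vartheta)}\ell(\theta)^{-d}$, integration gives $q_n\le C\ell^{-d}$.

Finally $0\le\hat T\le M_2$ and $\int\hat T=R$. H\"older's inequality gives
\[
\omega R=\int\hat P\,\hat T\le R^{1-1/n}(M_2q_n)^{1/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:images}]
For $f\ge0$ and $\alpha\ge d$, put
\[
\bar f(\rho)=\sup_{|y|\ge\rho}f(y),\qquad[f]_\alpha=\int_0^\infty\rho^{\alpha-1}\bar f(\rho)\,d\rho .
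\]
This functional is increasing and subadditive. Since $\bar f$ is nonincreasing,
\begin{equation}\label{eq:norm}
\bar f(\rho)\le\alpha\rho^{-\alpha}[f]_\alpha,\qquad\sum_{z\ne0}f(Nz)\le CN^{-\alpha}[f]_\alpha .
\end{equation}
Splitting $f*g(y)$ according to whether the argument of $f$ has norm at least $|y|/(\alpha+1)$ gives
\begin{equation}\label{eq:conv}
[f*g]_\alpha\le3\|f\|_1[g]_\alpha+C_\alpha\|g\|_1[f]_\alpha .
\end{equation}
It is therefore enough to prove
\begin{equation}\label{eq:goal}
[P]_\alpha\le C\ell^{\alpha-d},\qquad[T]_\alpha\le CM_2\ell^{\alpha-d}
\end{equation}
for $\alpha=d$ and for all large $\alpha$. Both quantities are locally bounded in $\theta$, by (H2).

\smallskip\noindent
\emph{Step 1: the bound on $P$, for any $\alpha\ge d$.}
Let the level $u$ precede $t$ by $K$ units of clock. Iterating Lemma~\ref{lem:site},
\[
P_t\le\frac{R(u)}{R(t)}\sum_{j=0}^n10^jP_u^{*(j+1)}+10^{n+1}P_u^{*(n+1)}*P_t .
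\]
By \eqref{eq:basic} and \eqref{eq:conv}, the first term contributes at most $Ce^{-K/10}[P_u]_\alpha$.

In the last convolution evaluated at $y$, one of the $n+2$ steps has norm at least $|y|/(n+2)$, and the other steps include $n$ with law $P_u$. By Lemmas~\ref{lem:length} and~\ref{lem:anti}, its value is at most
\[
C\ell(u)^{-d}\min\bigl\{1,(\ell(t)/|y|)^{\alpha+1}\bigr\}.
\]
Hence $\Psi=[P]_\alpha/\ell^{\alpha-d}$ satisfies $\Psi(\theta)\le Ce^{-K/10}\Psi(\theta-K)+C_K$, with $C$ independent of $K$. Taking $K$ large shows that $\Psi$ is bounded.

\smallskip\noindent
\emph{Step 2: the bound on $T$, for large $\alpha$.}
By \eqref{eq:conv} and Step~1, $[P*T]_\alpha\le3[T]_\alpha+CM_2\ell^{\alpha-d}$. The integrated form of \eqref{eq:T} and Gronwall's inequality give
\[
[T]_\alpha(\theta)\le Ce^{7\theta}+C\int_0^\theta e^{7(\theta-\vartheta)}M_2(\vartheta)\ell(\vartheta)^{\alpha-d}\,d\vartheta .
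\]
Since $M_2$ increases, Lemma~\ref{lem:length} yields \eqref{eq:goal} when $a(\alpha-d)>7$. By \eqref{eq:norm}, for each fixed $\varepsilon>0$,
\begin{equation}\label{eq:far}
\int_0^\infty\rho^{d-1}\,\bar T\bigl(\max\{\rho,\varepsilon\ell\}/2\bigr)\,d\rho\le C_\varepsilon M_2 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the bound on $T$, for $\alpha=d$.}
If $\varepsilon\ell\ge1$, the $P$-mass of $\{|w|\le\varepsilon\ell\}$ is at most $C\varepsilon^{d/n}$. Indeed, its $n$th power is at most the $P^{*n}$-mass of $\{|w|\le n\varepsilon\ell\}$. Split $\sum_wP(w)T(y-w)$ at $|w|=|y|/2$, and distinguish $|y|\le\varepsilon\ell$ from $|y|>\varepsilon\ell$. This gives
\[
\overline{P*T}(\rho)\le M_2\bar P(\rho/2)+C\varepsilon^{d/n}\bar T(\rho/2)+\bar T\bigl(\max\{\rho,\varepsilon\ell\}/2\bigr).
\]
Fix $\varepsilon$ small. By Step~1 and \eqref{eq:far}, there is a constant $\theta_0$ such that
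\begin{equation}\label{eq:small}
[P*T]_d\le\tfrac1{20}[T]_d+CM_2\qquad\text{for }\theta\ge\theta_0 .
\end{equation}

Call a time \emph{dense} if $\theta\le\theta_0$ or $\omega\ge1/4$. At a dense time $\ell^d\le Cs$, by Lemma~\ref{lem:anti}. Then $T\le R$ and \eqref{eq:far} give $[T]_d\le R\ell^d+CM_2\le CM_2$.

If $\theta$ is not dense, let $\theta_1$ be the last dense time before it. By \eqref{eq:T} and \eqref{eq:small},
\[
[T]_d(\theta)\le Ce^{1.1(\theta-\theta_1)}M_2(\theta_1)+C\int_{\theta_1}^\theta e^{1.1(\theta-\vartheta)}M_2(\vartheta)\,d\vartheta .
\]
On $[\theta_1,\theta]$ we have $\omega\le1/4$ almost everywhere. So \eqref{eq:size} and \eqref{eq:basic} give
\[
M_2(\vartheta)/M_2(\theta)\le C\bigl(R(\vartheta)/R(\theta)\bigr)^2\le Ce^{-1.5(\theta-\vartheta)}.
\]
Hence $[T]_d\le CM_2$ at all times.
\end{proof}

\section{Finite-volume comparison}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
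Let $\varpi:\Z^d\to\Lambda_N$ be the projection. Unfolding the grafts recursively represents a subcritical avalanche on $\Z^d$ as a tree, which is finite because the duration is finite. By induction on this tree we define a subset $\tilde\xi(t)\subset\xi(t)$ on which $\varpi$ is injective.

Start from $\tilde\xi(0)=\cN$. Consider a graft at $x$, with range $B$ and distinguished subset $\tilde B$. If $x\notin\tilde\xi$, leave $\tilde\xi$ unchanged. If $x\in\tilde\xi$, add the points of $x+\tilde B$ whose projections are not yet in $\varpi(\tilde\xi)$.

Each site of $\varpi(\tilde\xi)$ then receives, at rate one, an independent translated copy of $\varpi(\tilde\xi)$. So the law of $\varpi(\tilde\xi(t))$ solves the torus version of \eqref{eq:forward}. That finite system has a unique solution, and therefore $\varpi(\tilde\xi(t))$ is distributed as $\xi_N(t)$. This is the coupling.

Put $J=R-R_N=\E|\xi\setminus\tilde\xi|$. A site enters $\xi\setminus\tilde\xi$ in one of three ways:
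\begin{itemize}
\item through a graft rooted in $\xi\setminus\tilde\xi$;
\item as a point of $x+(B\setminus\tilde B)$ with $x\in\tilde\xi$;
\item as a point of a graft that has a nontrivial periodic image in $\tilde\xi$.
\end{itemize}
The first two have mean rate at most $RJ$ each. The third has mean rate at most
\[
\sum_{z\ne0}\E\sum_{x,x'\in A}\tau(x'+Nz-x)=\sum_{z\ne0}\tau*T(Nz).
\]
By Proposition~\ref{prop:images} and \eqref{eq:basic}, the ratio $j=J/R$ satisfies $j(0)=0$ and
\[
\frac{dj}{d\theta}\le(1+\omega)j+C\frac sV\min\bigl\{1,(\ell/N)^{\alpha-d}\bigr\},
\]
where we fix a large $\alpha$ with $a(\alpha-d)\ge4$. By \eqref{eq:size},
\[
s(\vartheta)\le Cs(\theta)\exp\Bigl\{-(1+a)\int_\vartheta^\theta(1-\omega)\Bigr\}.
\]
Consequently,
\begin{equation}\label{eq:j}
j(\theta)\le C\frac{s(\theta)}V\int_0^\theta\exp\Bigl\{\int_\vartheta^\theta(3\omega-a)\Bigr\}\min\bigl\{1,(\ell(\vartheta)/N)^{\alpha-d}\bigr\}\,d\vartheta .
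\end{equation}

We may assume that $s(\theta)/V$ is below a small constant, since $j\le1$. Let $\theta_N$ be the minimum of $\theta$ and the first time at which $\ell=N$. On $(\theta_N,\theta]$ we have $\ell\ge cN$ and $s\le Cs(\theta)$, so Lemma~\ref{lem:anti} gives $\omega\le a/6$. There the integrand in \eqref{eq:j} is at most $e^{-a(\theta-\vartheta)/2}$. For $\vartheta\le\theta_N$, Lemma~\ref{lem:length} bounds it by $Ce^{3(\theta_N-\vartheta)}e^{-4(\theta_N-\vartheta)}$. The integral is therefore bounded.
\end{proof}

\section{From avalanches to the stationary error}\label{sec:stat}

Start the chain on $\Lambda_N$ from independent $\operatorname{Exp}(1)$ fitnesses, and put $Y_x(0)=0$. At each step, reset the locking threshold $Y_x$ to zero if $x$ is refreshed. Otherwise replace it by the maximum of $Y_x$ and the current lowest fitness. By \cite[Propositions~6.1 and~6.2]{H}, the law of the chain converges to $\pi_N$, and given $Y(n)$ the fitnesses at time $n$ are independent with laws $\nu_{Y_x(n)}$.

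Put $M_{2,N}=\E r_N^2$ and $\sigma=\E(2r_N-V)_+$. Both are nondecreasing in the level.

\begin{lemma}[Equation for the thresholds]\label{lem:lock}
There is a random field $Y$ with $\pi_N=\E\bigotimes_x\nu_{Y_x}$. The function $G(t)=\PP(Y_x\le t)$ does not depend on $x$, satisfies $G(0)=(2d+1)/V$, and for $t>0$
\begin{equation}\label{eq:G}
\max\Bigl\{\sigma(1-G),\ \frac{M_{2,N}}V-R_NG\Bigr\}\le G'\le\frac{M_{2,N}}V .
\end{equation}
\end{lemma}

\begin{proof}
After an almost surely finite delay, the chain splits into successive $t$-avalanches, which are independent and identically distributed up to translation. The first step of each raises every unrefreshed threshold above $t$. At its later steps the lowest fitness is at most $t$. Hence $\{x:Y_x(n)\le t\}$ is exactly the set refreshed so far by the current avalanche.

Let $U_t(z)$ be the expected number of steps of a $t$-avalanche after which $z$ is still unrefreshed. The duration has an atom at $1$. The renewal theorem and translation invariance give
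\[
\lim_{n\to\infty}\PP(Y_x(n)\le t)=G(t):=1-\frac1{VD_N(t)}\sum_zU_t(z).
\]
By (H1), a graft at $x$ adds $U_t(z-x)$ in mean to the count for $z$ if $z$ is outside the current range, and nothing otherwise. With $T_N(w)=\E|\xi_N\cap(\xi_N+w)|$, this gives
\[
\frac d{dt}\sum_zU(z)=\E\sum_{x\in A,\ z\notin A}U(z-x)=\sum_w\bigl(R_N-T_N(w)\bigr)U(w).
\]
Since $D_N'=R_ND_N$, we obtain
\[
G'=\frac1{VD_N}\sum_wT_N(w)U(w).
\]
Now \eqref{eq:G} follows from $0\le U\le D_N$, $\sigma\le T_N\le R_N$, $\sum T_N=M_{2,N}$ and $\sum(D_N-U)=VD_NG$.

The fields $Y(n)$ are tight, being bounded by the fitnesses. Any subsequential weak limit $Y$ has the stated properties.
\end{proof}

\begin{proposition}[The critical window]\label{prop:window}
For every $N\ge3$,
\[
\E|Y_x-t_c|\le C/m_N,\qquad\PP(Y_x\le t_c-c/m_N)\ge c .
\]
For every small $\eta>0$ and all large $N$, we also have $\PP(|Y_x-t_c|\le\eta/m_N)\le C\eta$.
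\end{proposition}

\begin{proof}
For each fixed $N$, the variable $Y_x$ has an atom at zero. It also has an exponential tail, by \eqref{eq:G} and because $\sigma>0$ at positive levels. We may therefore assume that $N$ is large.

In the coupling of Theorem~\ref{thm:torus}, Cauchy--Schwarz and \eqref{eq:size} give
\[
0\le M_2-M_{2,N}\le2\E[r(r-r_N)]\le2\sqrt{M_3(R-R_N)}\le CM_2\sqrt{s/V}.
\]
Fix $\varepsilon>0$ such that $s\le\varepsilon V$ implies $R_N\ge R/2$ and $M_{2,N}\ge M_2/2$. Let $t_1$ be the first level at which $s=\varepsilon V$, and put $R_1=R(t_1)$. By \eqref{eq:chis}, \eqref{eq:mchi} and \eqref{eq:gamma},
\[
R_1\asymp m_N,\qquad t_c-t_1\asymp1/m_N .
\]

\smallskip\noindent
\emph{Below the window.}
The upper bound in \eqref{eq:G} and \eqref{eq:gamma} give
\[
\E(t_c-Y_x)_+=\int_0^{t_c}G\le t_c-t_1+\frac CV+\frac{10}V\int_0^{t_1}s(v)\,dv .
\]
In clock time the last integrand becomes $s/R$, which grows exponentially by \eqref{eq:size}. The integral is thus at most $Cs(t_1)/R_1$. Hence $\E(t_c-Y_x)_+\le C/m_N$.

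\smallskip\noindent
\emph{Above the window.}
Write $\hat A=\min\{|A|,V-|A|\}$, so that $\E\hat A=R_N-\sigma$. Lemma~\ref{lem:create} and exchangeability give
\[
R_N'\ge c\,\E\bigl[\hat A\hat B;\ \hat A\le\hat B\bigr]\ge c\,(R_N-\sigma)^2 .
\]
After $t_1$ we have $R_N\ge R_1/2$. As long as $\sigma\le R_1/4$, it follows that $(1/R_N)'\le-c$. This can last for at most $C/R_1$, so $\sigma\ge R_1/4$ from level $t_1+C/R_1$ on. By \eqref{eq:G},
\[
1-G(t_c+h)\le Ce^{-hR_1/4},\qquad h\ge0,
\]
and $\E(Y_x-t_c)_+\le C/m_N$.

\smallskip\noindent
\emph{Inside the window.}
During the last unit of clock before $t_1$, we have $s\ge cV$. So \eqref{eq:G} gives $\dot G\ge s/(2V)-G\ge c-G$ there. Hence $G(t_1)\ge c$, which is the second claim.

Finally, the coupling gives $R_N(t)\le\E[r(t)\wedge V]$ for $t<t_c$, so $R_N(t_c)\le\chi(V)$. Since $R_N'\le R_N^2$, we get $G'\le R_N\le2\chi(V)$ up to level $t_c+1/(2\chi(V))$. The last claim follows from \eqref{eq:mchi}.
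\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds \eqref{eq:mN} were proved in Section~\ref{sec:size}. Since $\|\nu_y-\nu_{t_c}\|_{\rm TV}=1-e^{-|y-t_c|}$, coupling site by site given $Y$ and applying Jensen's inequality gives
\[
\Delta_N(S)\le1-\E\exp\Bigl\{-\sum_{x\in S}|Y_x-t_c|\Bigr\}\le1-e^{-C|S|/m_N}.
\]

For the lower bound, put $h=c/m_N$ as in Proposition~\ref{prop:window}, and let $K$ count the sites of $S$ with $Y_x\le t_c-h$. Under $\nu_{t_c}^{\otimes S}$ no fitness is below $t_c$. Under $\pi_{N,S}$, concavity shows that some fitness is below $t_c$ with probability at least
\[
\E[1-e^{-hK}]\ge\frac{\E K}{|S|}\bigl(1-e^{-h|S|}\bigr)\ge c\min\{1,|S|/m_N\}.
\]
This proves \eqref{eq:main}. For a single site it also shows that the stationary probability of a fitness below $t_c$ has order $1/m_N$.

Now suppose that $|S|/m_N\to\infty$. Fix a small $\eta$ and put $h=\eta/m_N$. Let $\mathcal E$ be the event that no fitness in $S$ is below $t_c$, and that at least $\frac12|S|(1-e^{-h})$ of them lie in $[t_c,t_c+h]$. Since $h|S|\to\infty$, Chebyshev's inequality gives $\nu_{t_c}^{\otimes S}(\mathcal E)\to1$.

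By Proposition~\ref{prop:window} and Markov's inequality, outside an event of probability $C\eta$ at most $|S|/8$ sites of $S$ have $|Y_x-t_c|\le h$. Condition on such a field $Y$. If more than $|S|/8$ sites have $Y_x<t_c-h$, then $\mathcal E$ has probability at most $e^{-h|S|/8}$. Otherwise at most $|S|/4$ sites have $Y_x\le t_c+h$. Each of their fitnesses lies in $[t_c,t_c+h]$ with probability at most $1-e^{-h}$, so Chebyshev's inequality bounds the probability of $\mathcal E$ by $C/(h|S|)$. Thus $\liminf\Delta_N(S)\ge1-C\eta$, and we let $\eta\downarrow0$.
\end{proof}

\end{document}
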